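\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\title{Streaming Coresets for Nearly Low Rank Data\\ via a Truncated Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strong coresets for $\ell_\infty$ subspace approximation in a stream. Esfandiari, Kacham, Mirrokni, Woodruff and Zhong (ICML 2024) proved that a deterministic greedy rule keeps $O(k\log^2(n\kappa))$ of the $n$ input points and preserves the maximum distance to every $k$-dimensional subspace up to a factor $O(\sqrt{k}\log(n\kappa))$, where $\kappa$ is an online condition number. We give a short, self-contained proof of their theorem, including its running time. The size bound rests on one observation: apart from at most $k+1$ exceptions, every kept point multiplies the sum of the principal minors of order at most $2k$ of the Gram matrix by a constant greater than one. The proof needs no earlier bound on online leverage scores and no partition of the stream into scales. It also improves the size to $O(k\log(n\kappa))$, which is tight for this algorithm, and the distortion to $O(\sqrt{k\log(n\kappa)})$.
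\end{abstract}

\section{Introduction}
A large point set in high dimension often lies near a subspace of small dimension, and one would like to find such a subspace after reading the points once and remembering few of them. Let $a_1,\ldots,a_n\in\R^d$ be the rows of a matrix $A$, arriving in this order, and let $d(a,V)$ be the Euclidean distance from a point $a$ to a subspace $V$. In $\ell_\infty$ subspace approximation, the cost of a $k$-dimensional subspace $V$ is $\max_i d(a_i,V)$. A set $S$ of indices is a \emph{strong coreset} with \emph{distortion} $f$ if, for every such $V$, restricting the maximum to $S$ loses at most a factor $f$.

The main theorem of Esfandiari et al.\ \cite{EKMWZ} says that a greedy rule, Algorithm~\ref{alg} below, finds a strong coreset of size $O(k\log^2(n\kappa))$ and distortion $O(\sqrt k\log(n\kappa))$. Here $\kappa$ is the online rank-$k$ condition number (Definition~\ref{def:kappa}). We prove the following stronger statement, for the same algorithm and the same $\kappa$.

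\begin{theorem}[Informal; see Theorems~\ref{thm:main} and~\ref{thm:fast}]\label{thm:intro}
In one deterministic pass, Algorithm~\ref{alg} finds a set $S$ of $O(k\log(n\kappa))$ indices such that every $k$-dimensional subspace $V$ satisfies
\[
\max_{i\in S}d(a_i,V)\le\max_{i\in[n]}d(a_i,V)\le O\big(\sqrt{k\log(n\kappa)}\big)\cdot\max_{i\in S}d(a_i,V).
\]
Its memory is that of $O(k\log(n\kappa))$ rows. With high probability, a randomized implementation has the same guarantees and runs in time $O(\nnz(A)\log n+d\poly(k,\log(n\kappa)))$.
\end{theorem}

The difficulty is to bound $|S|$. Let $G$ be the Gram matrix of the rows kept so far. The algorithm keeps a row $a$ when $a^\top(G+\lambda I)^{-1}a$ is large, where $\lambda$ is $1/k$ times the sum of all but the $k$ largest eigenvalues of $G$. The usual way to count such rows is to follow the growth of $\det(I+G)$. But this determinant has degree $d$ where we want $O(k)$, and it is suited to a fixed ridge, whereas $\lambda$ moves.

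Both problems disappear if we \emph{delete the terms of degree greater than $2k$ from $\det(I+G)$}. What remains is at most $(1+\tr G)^{2k}$. It still satisfies the matrix determinant lemma as an inequality, and the price of the deletion is an added ridge equal to the algorithm's own $\lambda$ (Lemma~\ref{lem:potential}).

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:intro}. Section~\ref{sec:lower} shows that the size bound is attained. Section~\ref{sec:app} gives two by-products, including a size bound of $O(k\log(nd))$ for polynomially bounded integer inputs.

\subsection{Previous Work}
Woodruff and Yasuda \cite{WY22} used greedy selection by online leverage scores to build $\ell_\infty$ subspace embeddings with $O(d\log n)$ rows for bounded integer inputs. Esfandiari et al.\ \cite{EKMWZ} obtained a rank-$k$ analogue using the ridge leverage scores of Cohen, Musco and Musco \cite{CMM}. Later work on strong coresets for subspace approximation \cite{WY24,LMW} concerns finite $p$. We know of no proof of the theorem other than the original one.

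That proof bounds $|S|$ by a sum of online ridge leverage scores. It splits the stream where the rank first exceeds $k$. Two auxiliary claims reduce the first part to a theorem of Cohen, Musco and Pachocki \cite{CMP}. The second part is cut into intervals on which $\lambda$ at most doubles, and a lemma of Braverman et al.\ \cite{BDM} is applied to each interval, which costs the second logarithm. Finally, the condition number of the coreset is compared with that of the input, a step stated there without proof. Lemma~\ref{lem:potential} replaces the two claims, the intervals and both cited results. Lemma~\ref{lem:floor} proves the comparison we need.

\paragraph{Origin of the Ideas.}
The algorithm, the distortion argument (Lemma~\ref{lem:distortion}) and the use of a Gaussian sketch come from \cite{EKMWZ}; sketching of leverage scores goes back to \cite{SS}. A comparison like Lemma~\ref{lem:floor} also appears in \cite{WY22}. The full determinant is the potential in \cite{CMP} and in the elliptical potential lemma of online learning (see \cite{CVA}).

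Sums of principal minors are the normalizing constants of volume sampling. Inequality~\eqref{eq:count} below is an inhomogeneous variant of a bound on ratios of elementary symmetric polynomials due to Guruswami and Sinop \cite[Lemma~3.1]{GS}, which extends one of Deshpande et al.\ \cite{DRVW}. We prove it directly by comparing terms. Rodomanov and Kropotov \cite{RK} and Derezi\'nski and Yang \cite{DY} used such ratios to relate volume sampling to regularized inverses in the analysis of coordinate descent. The step we believe to be new is the use of the truncated determinant as a potential that follows a moving ridge.

\section{Preliminaries}
We assume $k\ge1$, $n\ge2$ and $A\ne0$. Write $[n]=\{1,\ldots,n\}$, $A_S$ for the rows of $A$ indexed by $S$, and $A_{1:t}$ for the first $t$ rows. The pseudoinverse of $M$ is $M^+$, and $\preceq$ is the positive semidefinite (PSD) order. Time and space count operations on real numbers and stored real numbers. As usual, the singular value decomposition (SVD) of an $m\times d$ matrix is charged $O(dm^2)$ time and $O(dm)$ space.

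For a PSD $d\times d$ matrix $G$ with eigenvalues $\mu_1\ge\cdots\ge\mu_d$ and a set $T\subseteq[d]$, put $\mu_T=\prod_{i\in T}\mu_i$, with $\mu_\emptyset=1$. Let $E_r(G)$ be the sum of the $r\times r$ principal minors of $G$, with $E_0=1$. It is the coefficient of $z^r$ in $\det(I+zG)$, so it does not depend on the orthonormal basis and equals $\sum_{|T|=r}\mu_T$. If $G=\operatorname{diag}(\mu_1,\ldots,\mu_d)$ and $b\in\R^d$, multilinearity of the determinant gives
\begin{equation}\label{eq:minor}
\det\big((G+bb^\top)_{T,T}\big)=\mu_T+\sum_{j\in T}b_j^2\,\mu_{T\setminus\{j\}}.
\end{equation}

\section{$\ell_\infty$ Low Rank Approximation}\label{sec:main}
Discarded rows have small scores, and this bounds the distortion. Kept rows have large scores, and this makes a potential grow. We first define the scores, then prove the two bounds, and finally speed up the algorithm.

\subsection{Online Rank-$k$ Ridge Leverage Scores}
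For a PSD matrix $G$ and a vector $a$, define
\[
\lambda(G)=\frac1k\sum_{i>k}\mu_i,\qquad M(G)=G+\lambda(G)I,\qquad
\tau(a,G)=\begin{cases}a^\top M(G)^+a&\text{if }a\in\range M(G),\\ \infty&\text{otherwise.}\end{cases}
\]
We call $\tau(a,G)$ the \emph{score} of $a$. It is infinite exactly when $\rank G\le k$ and $a\notin\range G$. When it is finite, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\langle a,x\rangle^2\le\tau(a,G)\cdot x^\top M(G)\,x\qquad\text{for all }x\in\R^d.
\end{equation}
If $G=A_S^\top A_S$, then by the Eckart--Young theorem $k\lambda(G)$ is the minimum of $\sum_{i\in S}d(a_i,V)^2$ over $k$-dimensional subspaces $V$.

\subsection{The Algorithm and Its Analysis}
The following is Algorithm~1 of \cite{EKMWZ}. Allowing infinite scores merges its two tests into one.

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{rows $a_1,\ldots,a_n\in\R^d$ and an integer $k$}
$S\gets\emptyset$\;
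\For{$t=1,\ldots,n$}{
  \lIf{$\tau(a_t,A_S^\top A_S)\ge k/(k+1)$}{$S\gets S\cup\{t\}$}
}
\Return{$S$}\;
\caption{Greedy selection by ridge leverage score \cite{EKMWZ}}\label{alg}
\end{algorithm}

Let $G_t=\sum_{i\in S,\,i\le t}a_ia_i^\top$, so that row $t$ has score $\tau(a_t,G_{t-1})$. To cover the fast implementation at the same time, we use only the following property of $S$:
\begin{equation}\label{eq:rule}
\text{discarded rows have score at most }\tfrac{k}{k+1},\text{ and kept rows have score at least }\tfrac18.\tag{$\star$}
\end{equation}

\begin{lemma}[Distortion]\label{lem:distortion}
If \eqref{eq:rule} holds, then $d(a_t,V)^2\le\sum_{i\in S}d(a_i,V)^2$ for every $t$ and every $k$-dimensional subspace $V$. Hence $S$ has distortion at most $\sqrt{|S|}$.
\end{lemma}
\begin{proof}
Call the sum $c$. We may assume $t\notin S$ and $a_t\notin V$. Let $x\perp V$ be the unit vector with $\langle a_t,x\rangle=d(a_t,V)$. Since $|\langle a_i,x\rangle|\le d(a_i,V)$ for all $i$, we have $x^\top G_{t-1}x\le c$. Also $k\lambda(G_{t-1})\le c$ by Eckart--Young. So \eqref{eq:cs} gives $d(a_t,V)^2\le\frac{k}{k+1}(c+c/k)=c$.
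\end{proof}

To bound $|S|$ we use the \emph{truncated determinant}
\[
\Phi(G)=E_0(G)+E_1(G)+\cdots+E_{2k}(G)=\sum_{|T|\le2k}\mu_T .
\]
Since $E_r(G)\le(\tr G)^r$, we have
\begin{equation}\label{eq:range}
\Phi(0)=1\qquad\text{and}\qquad\Phi(G)\le(1+\tr G)^{2k}.
\end{equation}

\begin{lemma}[Truncated determinant lemma]\label{lem:potential}
For every PSD matrix $G$ and every $b\in\R^d$,
\[
\Phi(G+bb^\top)\ \ge\ \Phi(G)\cdot\Big(1+b^\top\big(M(G)+I\big)^{-1}b\Big).
\]
\end{lemma}
\begin{proof}
Work in an eigenbasis of $G$ and write $\lambda=\lambda(G)$. Summing \eqref{eq:minor} over $|T|\le2k$ gives
\[
\Phi(G+bb^\top)=\Phi(G)+\sum_{j=1}^d b_j^2\,w_j,\qquad\text{where}\quad w_j=\sum_{|U|<2k,\ j\notin U}\mu_U .
\]
As $b^\top(M(G)+I)^{-1}b=\sum_jb_j^2/(\mu_j+1+\lambda)$, it suffices to show for each $j$ that
\begin{equation}\label{eq:count}
\Phi(G)\le\mu_jw_j+w_j+\lambda w_j .
\end{equation}
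Consider a term $\mu_T$ of $\Phi(G)$. If $j\in T$, it occurs in $\mu_jw_j$. If $j\notin T$ and $|T|<2k$, it occurs in $w_j$. If $j\notin T$ and $|T|=2k$, then $T$ has at least $k$ elements $i>k$, and each of them contributes $\frac1k\mu_i\mu_{T\setminus\{i\}}=\frac1k\mu_T$ to $\lambda w_j=\frac1k\sum_{i>k}\mu_iw_j$. All terms are nonnegative, so \eqref{eq:count} follows.
\end{proof}

It remains to choose units in which the extra $I$ is harmless. This is where the condition number enters.

\begin{definition}[Online Rank-$k$ Condition Number \cite{EKMWZ}]\label{def:kappa}
Let $t_0$ be the first index with $\rank A_{1:t_0}=k+1$, or $t_0=n$ if there is none. Let $\sigma$ be the smallest nonzero singular value of any of the matrices $A_{1:t}$ with $t\le t_0$. Then $\kappa=\|A\|_2/\sigma$.
\end{definition}

\begin{lemma}\label{lem:floor}
If \eqref{eq:rule} holds, then for every $t$ the nonzero eigenvalues of $M(G_t)$ are at least $\sigma^2/(nk)$.
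\end{lemma}
\begin{proof}
Let $s\le t\le t_0$. Then $\lambda(G_{s-1})=0$, so $a_sa_s^\top\preceq G_t$: this is trivial if row $s$ is kept, and follows from \eqref{eq:cs} if it is discarded. Hence
\[
G_t\preceq A_{1:t}^\top A_{1:t}\preceq n\,G_t\qquad(t\le t_0).
\]
So for $t\le t_0$ the matrix $G_t$ has the rank of $A_{1:t}$, and its nonzero eigenvalues are at least $\sigma^2/n$. This settles every $t$ with $\rank A_{1:t}\le k$, since then $M(G_t)=G_t$. For any other $t$ we have $G_t\succeq G_{t_0}$ and $\rank G_{t_0}=k+1$, so $\lambda(G_t)\ge\sigma^2/(nk)$.
\end{proof}

\begin{theorem}\label{thm:main}
Any set $S$ satisfying \eqref{eq:rule}, in particular the output of Algorithm~\ref{alg}, has size $O(k\log(n\kappa))$ and is a strong coreset with distortion $O(\sqrt{k\log(n\kappa)})$. Algorithm~\ref{alg} uses $O(d|S|)$ space.
\end{theorem}
\begin{proof}
Scaling $A$ changes neither the scores nor $\kappa$, so assume $\sigma^2=nk$. Then $\tr G_n\le n\|A\|_2^2=kn^2\kappa^2$. At most $k+1$ rows have infinite score, because each is kept and raises a rank that was at most $k$. Any other kept row $a_t$ lies in the range of $M=M(G_{t-1})$, whose nonzero eigenvalues are at least $1$ by Lemma~\ref{lem:floor}. Therefore
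\[
a_t^\top(M+I)^{-1}a_t\ge\tfrac12\,a_t^\top M^+a_t\ge\tfrac1{16}.
\]
By Lemma~\ref{lem:potential}, such a row multiplies $\Phi$ by at least $17/16$, and no row decreases $\Phi$. With \eqref{eq:range} we get
\[
(17/16)^{|S|-k-1}\le\Phi(G_n)\le(1+kn^2\kappa^2)^{2k}.
\]
This gives $|S|=O(k\log(n\kappa))$ if $k\le n$, and otherwise $|S|\le n<k$. Lemma~\ref{lem:distortion} gives the distortion. Finally, scores can be computed from the thin SVD of $A_S$ (see \eqref{eq:N} below), which takes $O(d|S|)$ space.
\end{proof}

\subsection{Fast Implementation of Algorithm~\ref{alg}}
Following \cite{EKMWZ}, we estimate scores with a Gaussian sketch. We use the standard Chernoff bound for the $\chi^2$ distribution: if $\Gamma\in\R^{q\times d}$ has independent $\mathcal N(0,1/q)$ entries and $y$ is fixed, then
\begin{equation}\label{eq:jl}
\tfrac12\|y\|_2^2\le\|\Gamma y\|_2^2\le2\|y\|_2^2
\end{equation}
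with probability at least $1-2e^{-q/11}$.

At the start, and whenever $S$ changes, use the thin SVD to write $G=A_S^\top A_S=W\Sigma^2W^\top$, where the columns of $W$ are an orthonormal basis of $\range G$. With $\lambda=\lambda(G)$, let
\begin{equation}\label{eq:N}
N=W(\Sigma^2+\lambda I)^{-1/2}W^\top+\lambda^{-1/2}(I-WW^\top),
\end{equation}
omitting the second term if $\lambda=0$. Then $N^2=M(G)^+$, so a finite score equals $\|Na\|_2^2$. Draw a fresh $\Gamma$ and a fresh standard Gaussian vector $g\in\R^d$. Compute and store $\Gamma N$ and $z=(I-WW^\top)g$, without forming any $d\times d$ matrix. Keep an arriving row $a$ if
\[
\|\Gamma Na\|_2^2\ge\tfrac14,\qquad\text{or if}\quad\lambda=0\ \text{ and }\ \langle z,a\rangle\ne0 .
\]

\begin{theorem}\label{thm:fast}
Fix $A$ and a constant $c>0$. For a suitable $q=O(\log n)$, with probability at least $1-n^{-c}$ this procedure returns a set with the size and distortion of Theorem~\ref{thm:main}, using $O(dk\log(n\kappa))$ space and $O(\nnz(A)\log n+dk^3\log^3(n\kappa))$ time.
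\end{theorem}
\begin{proof}
Call a draw $(\Gamma,g)$ \emph{good} if, for every row $a$ of $A$, \eqref{eq:jl} holds for $y=Na$, and $\langle z,a\rangle\ne0$ exactly when $a\notin\range G$. Given all earlier draws, $G$ and $N$ are fixed. So the second condition holds almost surely, and the first fails with probability at most $2ne^{-q/11}$. There are at most $n+1$ draws, so for $q=O(\log n)$ all are good with probability at least $1-n^{-c}$.

Suppose they are. A discarded row then has a finite score below $1/2\le k/(k+1)$, and a kept row has score at least $1/8$. Thus \eqref{eq:rule} holds and Theorem~\ref{thm:main} applies. Testing a row $a$ takes $O(q\nnz(a))$ time, and each of the $|S|+1$ updates takes $O(d|S|(|S|+q))$ time. The space used is $O(d(|S|+q))$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{A Lower Bound for Algorithm~\ref{alg}}\label{sec:lower}
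The remaining logarithm in the size bound is not an artifact of the proof.

\begin{theorem}
For every $k$ there are arbitrarily long streams in $\R^{k+1}$ on which Algorithm~\ref{alg} keeps $\Omega(k\log(n\kappa))$ rows.
\end{theorem}
\begin{proof}
Take an integer $L\ge\log_2(2k)$. For $j=0,\ldots,L$ in turn, present $2^je_1,\ldots,2^je_{k+1}$, where the $e_i$ are the standard basis vectors. The first $k+1$ rows have infinite score. Suppose $j\ge1$ and all rows before $2^je_i$ were kept. Then $G$ is diagonal, its smallest diagonal entry is $G_{ii}=(4^j-1)/3$, and $\lambda(G)=G_{ii}/k$. The score is therefore at least $4^j/(2G_{ii})>1$. So all $n=(k+1)(L+1)$ rows are kept. Since $\sigma=1$ and $\|A\|_2\le2^{L+1}$, we have $\log(n\kappa)=O(L)$.
\end{proof}

\section{Other Applications of the Truncated Determinant}\label{sec:app}
\textbf{Sum of Online Ridge Leverage Scores.}
The online rank-$k$ ridge leverage score of row $t$, as defined in \cite{EKMWZ}, is $\tau_t=\min\{1,\tau(a_t,H_{t-1})\}$, where $H_t=A_{1:t}^\top A_{1:t}$.

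\begin{corollary}
With $\sigma$ as in Definition~\ref{def:kappa}, $\ \sum_{t=1}^n\tau_t\le k+1+6k\ln\big(1+k\|A\|_F^2/\sigma^2\big)$.
\end{corollary}
\begin{proof}
Scale so that $\sigma^2=k$. The nonzero eigenvalues of $M(H_t)$ are then at least $1$: if $\rank H_t\le k$ this follows from the definition of $\sigma$, and otherwise $\lambda(H_t)\ge\lambda(H_{t_0})\ge1$. As in Theorem~\ref{thm:main}, all but at most $k+1$ rows multiply $\Phi(H_{t-1})$ by at least $1+\tau_t/2\ge e^{\tau_t/3}$. Now apply \eqref{eq:range}.
\end{proof}

The corresponding lemma of \cite{EKMWZ} is stated with the bound $O(k\log^2(k\kappa))$. Some dependence on $n$ or $\|A\|_F$ is in fact needed: for $A=I_n$ we have $\kappa=1$ and $\tau_t=k/(t-1-k)$ for $t>2k$, so the sum is unbounded in $n$. This does not affect their main theorem, which has $n$ inside the logarithm.

\medskip\noindent\textbf{Integer Inputs.}
For integer entries bounded by $\poly(n)$, Esfandiari et al.\ replace $\kappa$ by $n^{O(k)}$, which yields $O(k^3\log^2n)$ rows. Following only the leading term of $\Phi$, and using the integrality argument of Woodruff and Yasuda \cite[Theorem~1.5]{WY22}, we obtain $O(k\log(nd))$ rows and hence distortion $O(\sqrt{k\log(nd)})$.

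\begin{theorem}
If $A$ has integer entries and $S$ satisfies \eqref{eq:rule}, then $|S|\le2k+17k\ln(1+\|A\|_F^2)$.
\end{theorem}
\begin{proof}
Let $\Psi(G)=E_r(G)$ with $r=\min\{2k,\rank G\}$, so that $\Psi(0)=1$ and $\Psi\le\Phi$. Suppose a row $b$ is kept when the Gram matrix is $G$, and work in an eigenbasis of $G$.
\begin{enumerate}
\item If $\rank G\ge2k$, let $v_j=\sum_{|U|=2k-1,\,j\notin U}\mu_U$. The proof of Lemma~\ref{lem:potential}, restricted to $|T|=2k$, gives $\Psi(G+bb^\top)=\Psi(G)+\sum_jb_j^2v_j$ and $\Psi(G)\le(\mu_j+\lambda(G))v_j$. So $\Psi$ is multiplied by at least $1+\tau(b,G)\ge9/8$.
\item If $\rank G<2k$ and $b\in\range G$, then by \eqref{eq:minor} $\Psi$ is multiplied by $1+b^\top G^+b\ge1+\tau(b,G)\ge9/8$.
\item If $\rank G<2k$ and $b\notin\range G$, then $r$ increases by one, and by \eqref{eq:minor} $\Psi$ is multiplied by $d(b,\range G)^2$.
\end{enumerate}
There are at most $2k$ rows of the third kind. When one arrives, $\range G$ is spanned by the earlier rows of that kind. The product of their factors is therefore their Gram determinant, a positive integer. Thus $(9/8)^{|S|-2k}\le\Psi(G_n)\le(1+\|A\|_F^2)^{2k}$, and the bound follows since $2/\ln(9/8)<17$.
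\end{proof}

\end{document}
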